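# A short proof of the invariance law for surrogate dimension reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yin (2007) proved that when a normal predictor $X$ is measured with normal error, the regression of $Y$ on the adjusted surrogate $U$ has the same central subspace as the regression of $Y$ on $X$. We give a short proof. The surrogate regression function is a Gaussian smoothing of the true one. Smoothing commutes with translations and is injective, so the two functions are constant along the same directions. This one argument gives both inclusions, for conditional distributions and conditional moments, and for square and rectangular measurement matrices.

## 1. The theorem

Let $X\in\mathbb R^p$ and $\delta\in\mathbb R^r$ be normal vectors with positive definite covariance matrices $\Sigma_X$ and $\Sigma_\delta$. Let $Y$ be a response, and let $\delta$ be independent of $(X,Y)$. Given a vector $\gamma$ and a $p\times r$ matrix $\Gamma$, the surrogate $W$ and the adjusted surrogate $U$ are

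$$
W=\gamma+\Gamma^TX+\delta,\qquad U=LW,\qquad L=\Sigma_{XW}\Sigma_W^{-1}=\Sigma_X\Gamma\Sigma_W^{-1}.
$$

**Theorem 1 (invariance law).** *Suppose that $\Gamma$ is square and invertible. For every integrable $Z=h(Y)$ and every matrix $\beta$ with $p$ rows,*

$$
E(Z\mid X)=E(Z\mid\beta^TX)\quad\Longleftrightarrow\quad E(Z\mid U)=E(Z\mid\beta^TU). \tag{1}
$$

Letting $Z$ range over the indicators $1\{Y\in A\}$ gives

$$
Y\perp\!\!\!\perp X\mid\beta^TX\quad\Longleftrightarrow\quad Y\perp\!\!\!\perp U\mid\beta^TU. \tag{2}
$$

Thus the two regressions have the same dimension reduction subspaces $\operatorname{span}(\beta)$. In particular they have the same smallest one, the central subspace:

$$
\mathcal S_{Y|X}=\mathcal S_{Y|U}.
$$

This is the main theorem of Li and Yin [7, Theorem 3.1]. Taking $Z=Y^k$ gives their Theorem 5.1, $\mathcal S_{E(Y^k|X)}=\mathcal S_{E(Y^k|U)}$. Their versions for rectangular $\Gamma$, Theorem 4.1 and Corollary 5.1, are proved in Section 3. Their results on the limit $p\to\infty$ and on estimation are separate statements and are not treated here.

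**Previous work.** Carroll and Li [2] showed that least squares and sliced inverse regression remain valid when $X$ is replaced by $U$. Lue [8] did the same for principal Hessian directions. Li and Yin [7] proved the general law by factorizing conditional characteristic functions.

The shortest earlier proof I know of is in a four-page note [9], whose abstract announces "an alternative and much shorter proof". I had access only to that abstract. I therefore cannot compare the present proof with it line by line, or exclude overlap. Section 4 gives a direct comparison with [7] and identifies a step that every proof must establish.

**Contribution.** The contribution is the proof, which reduces the law to the fact that a function and its Gaussian smoothing have the same periods. The same proof also replaces the hypothesis $\mathcal S_{Y|X}\subseteq\operatorname{span}(\Gamma)$ of the rectangular case by a weaker, sharp rank condition, and it allows singular $\Sigma_\delta$.

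The ingredients are classical. Rewriting a normal measurement error model in Berkson form, $X=U+R$, is standard [3, Chapter 2], as is the resulting convolution formula [5]. The injectivity argument is the usual proof of completeness for exponential families [6, Theorem 4.3.1], and is written out below. Gaussian smoothing of multi-index regression functions is also used, for estimation with error-free predictors, in [10].

Apart from basic properties of integrals, conditional expectations and normal vectors, we use one result: *two finite measures on $\mathbb R^m$ whose moment generating functions are finite and equal everywhere are equal* [1, Sections 29–30].

## 2. The proof

All functions are Borel, and "a.e." refers to Lebesgue measure.

**Lemma.** *Let $\varphi$ be a normal density on $\mathbb R^m$, and suppose that*

$$
g(u)=\int f(u+x)\,\varphi(x)\,dx \tag{3}
$$

*converges absolutely for a.e. $u$. Then, for every matrix $\beta$ with $m$ rows, $f$ is a.e. a function of $\beta^Tx$ if and only if $g$ is.*

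*Proof.* Call $v$ a *period* of $F$ if $F(x+v)=F(x)$ for a.e. $x$. The lemma follows from two observations.

(i) *$F$ is a.e. a function of $\beta^Tx$ if and only if every $v\in\ker\beta^T$ is a period of $F$.*

"Only if" is clear. For "if", take linear coordinates $x=(y,z)$ in which $\ker\beta^T=\{y=0\}$. For each $w$ we have $F(y,z+w)=F(y,z)$ for a.e. $(y,z)$. By Fubini's theorem, some $z_0$ satisfies $F(y,z_0+w)=F(y,z_0)$ for a.e. $(y,w)$. So $F$ is a.e. a function of $y$, that is, of $\beta^Tx$.

(ii) *$f$ and $g$ have the same periods.*

Fix $v$ and put $\Delta(x)=f(x+v)-f(x)$. If $\Lambda$ is the covariance matrix of $\varphi$, then $\varphi(x-u)=c(u)\,e^{u^T\Lambda^{-1}x}\varphi(x)$ with $c(u)>0$. Hence, for a.e. $u$,

$$
g(u+v)-g(u)=\int\Delta(x)\,\varphi(x-u)\,dx=c(u)\int e^{u^T\Lambda^{-1}x}\,\Delta(x)\,\varphi(x)\,dx,
$$

with absolutely convergent integrals. If $\Delta=0$ a.e., the left side vanishes a.e. Conversely, if the left side vanishes a.e., the moment generating functions of the measures $\Delta^+\varphi\,dx$ and $\Delta^-\varphi\,dx$ are finite and equal a.e. Being convex, they are then finite and continuous everywhere, and so equal everywhere. The two measures therefore coincide, and $\Delta=0$ a.e. ∎

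**Proof of Theorem 1.** Put $R=X-U$. The pair $(R,W)$ is jointly normal and $\operatorname{cov}(R,W)=\Sigma_{XW}-L\Sigma_W=0$, so $R$ is independent of $U$. Since $L$ is invertible, $L\delta$ is nondegenerate. Each of $U$ and $R$ is an affine function of $X$ plus or minus the independent vector $L\delta$, so both are nondegenerate. Let $\varphi$ be the density of $R$.

Write $E(Z\mid X)=f(X)$. Since $\delta$ is independent of $(X,Z)$, we also have $E(Z\mid X,\delta)=f(X)$. As $U$ is a function of $(X,\delta)$,

$$
E(Z\mid U)=E\{f(X)\mid U\}=E\{f(U+R)\mid U\}=g(U), \tag{4}
$$

where $g$ is given by (3). That integral converges absolutely a.e. because $E|f(U+R)|\le E|Z|<\infty$.

Both $X$ and $U$ have positive densities. So the left side of (1) says that $f$ is a.e. a function of $\beta^Tx$, and the right side says the same of $g$. By the Lemma, these are equivalent. ∎

## 3. Rectangular measurement matrices

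The general case is the same argument applied to $B^TX$, for a suitable matrix $B$.

**Theorem 2.** *Let $\Gamma$ be any $p\times r$ matrix and let $Z=h(Y)$ be integrable. Let $B$ be a $p\times m$ matrix such that*

$$
E(Z\mid X)=E(Z\mid B^TX)\qquad\text{and}\qquad\operatorname{rank}(\Gamma^T\Sigma_XB)=m.
$$

*Then (1) holds for every $\beta$ with $\operatorname{span}(\beta)\subseteq\operatorname{span}(B)$.*

*Proof.* As before, $R=X-U$ is independent of $U$. It is also nondegenerate. Indeed, if

$$
a^TR=(a-\Gamma L^Ta)^TX-(L^Ta)^T\delta-a^TL\gamma
$$

has variance zero, then $L^Ta=0$, and hence $a=0$.

By the rank condition, both $B$ and $L^TB$ have rank $m$. So $B^TX$, $B^TR$ and $B^TU=(L^TB)^TW$ are nondegenerate normal vectors. Write $E(Z\mid X)=f(B^TX)$. As in (4),

$$
E(Z\mid U)=E\{f(B^TU+B^TR)\mid U\}=g(B^TU), \tag{5}
$$

where $g$ is given by (3) with $\varphi$ the density of $B^TR$. For $\beta=B\eta$, the two sides of (1) say that $f$, respectively $g$, is a.e. a function of $\eta^Tx$. Apply the Lemma. ∎

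Li and Yin assume that $\Gamma$ has rank $r\le p$ and that $\operatorname{span}(\Gamma)$ contains $\mathcal S_{Y|X}$, or $\mathcal S_{E(Y^k|X)}$ in the moment case. Then $\Gamma^T\Sigma_X\Gamma$ is invertible, so Theorem 2 applies with $B=\Gamma$ and with $Z$ any indicator, or $Z=Y^k$. The two regressions therefore have the same dimension reduction subspaces inside $\operatorname{span}(\Gamma)$, and hence the same smallest one. This proves their Theorem 4.1 and Corollary 5.1.

When $r<p$ the vector $U$ is degenerate, and its central subspace must be taken inside $\operatorname{span}(\Gamma)$, which is where the proof in [7] places it. For example, let $X\sim N(0,I_2)$, $Y=X_1$ and $\Gamma=e_1$. Then $U_2=0$, so $e_1$ and $e_1+e_2$ each span a dimension reduction subspace for $U$, and there is no smallest one in $\mathbb R^2$. Nothing is lost by this reading. By (5), $\operatorname{span}(\Gamma)$ is a dimension reduction subspace for $U$, so an unrestricted smallest one lies inside it whenever it exists.

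## 4. Comparison and remarks

**What the proof removes.** The proof in [7] rests on a two-part lemma about conditional characteristic functions (Lemma 3.1 there). Each inclusion requires a complement of $\beta$, orthogonal for $\Sigma_U$ in one direction and for $\Sigma_X$ in the other. Each also requires five auxiliary normal vectors whose independence relations must be checked. Conditional moments need a second lemma, and rectangular $\Gamma$ needs a further argument with the rules of conditional independence.

None of these steps is needed here. The only cross-covariance computed is $\operatorname{cov}(R,W)=0$. Formula (4) and observation (ii) do not involve $\beta$, so they settle all subspaces and both directions at once.

**What no proof can remove.** The one analytic step above is the injectivity of Gaussian smoothing. For bounded functions, which suffice for (2), this is itself a special case of (2). To see this, let $|\Delta|\le 1/2$ and $E\{\Delta(X)\mid U\}=0$. Take a binary $Y$ with $P(Y=1\mid X)=1/2+\Delta(X)$. Then $Y$ is independent of $U$. By (2) with $\beta=0$, it is independent of $X$, so $\Delta=0$ a.e.

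Every proof of the invariance law, including that of [9], thus establishes this injectivity. The present proof adds to it only the conditioning formula (4) and the application of Fubini's theorem in (i).

The following remarks are not needed for the theorems.

**Remark 1 (existence).** Existence of the central subspaces in Theorem 1 is known [4, Chapter 6], and also follows from (i). The periods of $f$ form an additive group, so the vectors all of whose real multiples are periods form a linear subspace $N_Z$. By (i), the left side of (1) holds exactly when $\operatorname{span}(\beta)\supseteq N_Z^\perp$. Hence

$$
\mathcal S_{E(Y^k|X)}=N_{Y^k}^\perp,\qquad \mathcal S_{Y|X}=\Big(\bigcap_A N_{1\{Y\in A\}}\Big)^{\perp}.
$$

**Remark 2 (the rank condition is sharp).** Let the $m$ columns of $B$ be a basis of $\mathcal S_{Y|X}$. Then (2) holds for all $\beta$ with $\operatorname{span}(\beta)\subseteq\operatorname{span}(B)$ if and only if $\Gamma^T\Sigma_XB$ has rank $m$.

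Sufficiency is Theorem 2. If the rank is smaller, then $B^TU=(L^TB)^TW$ is a linear function of $\beta^TU$, where $\beta$ consists of a proper subset of the columns of $B$. Formula (5) holds for indicators whatever the rank, so the right side of (2) is true for this $\beta$. The left side is false, by minimality of $\mathcal S_{Y|X}$.

**Remark 3 (predictors measured without error).** Both theorems remain true for singular $\Sigma_\delta$, provided that $\Sigma_W$ is invertible. This covers the data example in [7, Section 9], where one predictor is measured exactly.

Now $R$ may be degenerate, and (3) is read as $g(u)=Ef(u+R)$, with $B^TR$ in place of $R$ for Theorem 2. Only the converse in (ii) needs checking. After centering $R$ and changing linear coordinates, we have $R=(R_1,0)$ with $R_1$ nondegenerate; the case of constant $R$ is trivial. Suppose that $E\Delta(u_1+R_1,u_2)=0$ for a.e. $(u_1,u_2)$. For a.e. fixed $u_2$, the argument in (ii) gives $\Delta(\cdot,u_2)=0$ a.e. Hence $\Delta=0$ a.e.
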